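\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{indentfirst}
\usepackage[colorlinks]{hyperref}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\GeV{\,{\rm GeV}}
\def\eV{\,{\rm eV}}

\begin{document}

\begin{titlepage}
\vspace*{2cm}
\begin{center}
\bf \Large On the persistence of the axion solution in torsionful
theories without a second axion
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{2cm}

\begin{abstract}
The gravitational vacuum angle may spoil the axion solution to the
strong--CP problem, and the torsion pseudoscalar proposed as a remedy is now
known not to remove it. We show that no remedy is needed, given an
analyticity and naturalness assumption that allows gravitational instantons
to be completely unsuppressed. For all spin topologies, all gauge fluxes and
all sizes down to the Planck length, the chiral symmetries of the Standard
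Model limit the dependence of the vacuum energy on this angle to order
$m_e m_\nu^3$. Up to factors of order one, a single axion then leaves
$|\theta_{\rm QCD}|\lesssim 10^{-13}$, whatever its gravitational anomaly.
\end{abstract}
\end{titlepage}

In the presence of gravity, an axion $a$ with decay constant $f$ generally
couples to two topological densities,
\be
\label{eq:axion}
\mathcal L_a=\frac12\,\partial_\mu a\,\partial^\mu a
+\frac af\left(\alpha_G\, G\widetilde G+\alpha_R\, R\widetilde R\right) ,
\ee
built from the gluon field strength and from the curvature. We normalize them
so that they integrate to the charges $n_G$ and $n_R$ defined below. A
constant $a$ shifts the corresponding vacuum angles
$\theta_G\equiv\theta_{\rm QCD}$ and $\theta_R$ by $\alpha_G a/f$ and
$\alpha_R a/f$. If the vacuum energy density $V$ depends on $\theta_G$ alone,
the axion relaxes this angle to zero~\cite{PQ}. If $V$ also depends on
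$\theta_R$, the minimum is displaced, possibly beyond the experimental limit
$|\theta_G|\lesssim10^{-10}$~\cite{nEDM}.

In the dual language of~\cite{Dvali}, there are two Chern--Simons three-forms
and only one two-form to give them a mass. The damage is set by the
gravitational topological susceptibility $\Lambda^4$, which is usually left
as a free parameter. Karananas~\cite{Karananas} proposed that in theories
with torsion the missing two-form is the dual of a pseudoscalar $\varphi$,
coupled to the axial current through $\partial_\mu\varphi\,j_5^\mu$. With
anomaly coefficients $\beta_G$ and $\beta_R$ for this field, the axion
solution would persist whenever $\alpha_G/\alpha_R\neq\beta_G/\beta_R$.
However, Karananas, Shaposhnikov and Zell~\cite{KSZ} have since observed that
such a coupling is exactly shift symmetric. A constant $\varphi$ drops out of
the action, so it cannot relax any angle. This reopens the question of
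whether the axion solution survives in torsionful theories.

There are partial answers that do not involve torsion. Dvali, Folkerts and
Franca~\cite{DFF} pointed out that a massless neutrino makes $\theta_R$
unphysical. For a neutrino of mass $m$ that condenses at a scale $\Lambda_c$
they found a potential of order $m\Lambda_c^3$, which is harmless only if
$\Lambda_c$ is low. Hebecker and Henkenjohann~\cite{HH} showed that in a
dilute instanton gas light fermions decouple the three-form rather than give
it a mass. They also estimated the 't~Hooft vertex~\cite{tHooft} of the K3
manifold, and noted that gauge fluxes may make it more important.
Eguchi--Hanson instantons with fluxes were studied in~\cite{HKR,CK,CU}. A
companion axion was advocated in~\cite{CK}, whereas Catinari and
Urbano~\cite{CU} found negligible effects, assuming that gravity is completed
at weak coupling.

Here we turn the suppression by fermion zero modes, which
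underlies~\cite{HH,CU}, into a bound on the whole sum over topologies and
fluxes. We use no particular solution, no dilute-gas approximation and no
lower bound on the gravitational action. The idea is that a chiral rotation
by an imaginary angle trades small Yukawa couplings for an imaginary part of
$\theta_R$. The vacuum energy is therefore analytic in a wide strip around
the real $\theta_R$ axis, and a periodic function that is bounded in a wide
strip is almost constant.\footnote{Extracting selection rules from
complexified couplings is familiar from supersymmetric
theories~\cite{Seiberg}. We do not use supersymmetry: a coupling and its
conjugate are treated as independent variables.} The dynamical input is the
assumption~(\ref{eq:natural}), and the results are~(\ref{eq:main})
and~(\ref{eq:theta}).

Let us first specify the theories. We consider the Standard Model and one
axion, coupled to an invertible vielbein and an independent spin connection.
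The gravitational lagrangian is arbitrary, so torsion may propagate and
violate parity. Torsion couples to the fermions through flavor-diagonal
currents, with any coefficients. As in~\cite{Dvali,Karananas}, gravity breaks
the global symmetries only through their anomalies. In particular, a constant
axion enters only through the vacuum angles. Baryon number is classically
conserved, and below the weak scale $B-L$ is violated at most by the neutrino
masses.

The Euclidean path integral runs over all closed spin four-manifolds and all
gauge bundles on them. This includes every fluctuation of topology that can
be inserted in a ball of flat space.\footnote{An Eguchi--Hanson space ends on
$S^3/\mathbb Z_2$, so it cannot be inserted in this way on its own. Such
regions are included whenever they are part of a closed spin manifold, as in
K3. Prescriptions that add isolated ones to the sum~\cite{HKR,CK,CU} change
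the boundary conditions and are not covered.} By Rokhlin's theorem~\cite{LM},
the signature $\sigma$ of such a manifold is a multiple of sixteen, so
\be
n_R=-\frac{\sigma}{16}\in\mathbb Z \ .
\ee
Let $n_G$ and $n_W$ be the $SU(3)$ and $SU(2)$ instanton numbers, and let
$n_Y=\frac1{8\pi^2}\int F_Y\wedge F_Y$, with hypercharge normalized by
$Q=T_3+Y$. We allow $n_G$ and $n_W$ to be fractional, so the global form of
the gauge group is immaterial. For a left-handed Standard Model multiplet
$(d_3,d_2)_Y$, the index theorem~\cite{LM,EGH} gives
\be
\label{eq:index}
I=d_3d_2\left(2n_R+Y^2n_Y\right)+d_2\,\delta_{d_3,3}\,n_G
+d_3\,\delta_{d_2,2}\,n_W \ .
\ee
Torsion adds to the Weyl operator a term without derivatives. Such a term
does not change the index on a closed manifold, so~(\ref{eq:index}) holds in
all the theories above.

A sector violates baryon number by
$I_Q-I_{u^c}-I_{d^c}=3(n_W-n_Y/2)$ units, so only those with $n_W=n_Y/2$
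contribute to the partition function. As is well known~\cite{AJ}, one
electroweak angle thus drops out. The remaining one is the electromagnetic
angle $\theta_E$, conjugate to $n_E\equiv n_Y=I_{e^c}-2n_R$, which is an
integer. The axion may shift this angle too. With
$\theta=(\theta_G,\theta_E,\theta_R)$ and $n=(n_G,n_E,n_R)$, we have
\be
Z=\sum_n e^{i\theta\cdot n}Z_n \ ,
\ee
and $V$ is $2\pi$-periodic in both $\theta_E$ and $\theta_R$. The gauge action
obeys the Bogomolny inequality
\be
\label{eq:bog}
S_{\rm gauge}\geq\frac{2\pi|n_G|}{\alpha_s}+\frac{2\pi|n_W|}{\alpha_W}
+\frac{\pi|n_Y|}{\alpha_Y}
=\frac{2\pi|n_G|}{\alpha_s}+\frac{\pi|n_E|}{\alpha_{\rm em}} \ ,
\ee
where $\alpha_{\rm em}^{-1}=\alpha_Y^{-1}+\alpha_W^{-1}$.

We next introduce the dimensionless couplings $x_i$ that break the chiral
symmetries at a scale $\mu$. Above $v=174\GeV$ they are the Yukawa
eigenvalues $y_i(\mu)$ of the eight light charged fermions,
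$i=u,d,s,c,b,e,\mu,\tau$. Below $v$ we need only $x_e=m_e/\mu$ and
$x_\nu=m_\nu/\mu$. Here $m_\nu$ is the largest neutrino mass, and $x_\nu$
multiplies the entire neutrino mass matrix. The conjugate operators have
coefficients $\bar x_i$. At the physical point we take $x_i=\bar x_i>0$,
having moved all phases into $\theta$.

A phase of the Yukawa coupling $x_i$ is removed by rotating the corresponding
$SU(2)$ singlet. The torsion couplings are invariant, and the Jacobian is
fixed by the index of that singlet~\cite{Fujikawa}. A phase of a Majorana
$x_\nu$ is removed by a $B-L$ rotation, which is vectorlike on the charged
fermions. The three neutrinos have total index $6n_R$ and the mass term
contains two of them, so the relevant number is $3n_R$. Altogether, $Z_n$
acquires the factor $\exp(i\sum_i\gamma_iN_i\cdot n)$ under
$x_i\to e^{i\gamma_i}x_i$, $\bar x_i\to e^{-i\gamma_i}\bar x_i$, where the
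vectors $N_i=(N_i^G,N_i^E,N_i^R)$ are\footnote{For Dirac neutrinos one rotates
the three right-handed fields instead. This gives $N_\nu=(0,0,6)$, which only
strengthens the bounds.}
\be
\label{eq:N}
\begin{aligned}
N_{u,c}&=\left(1,\tfrac43,6\right) , &\qquad
N_{d,s,b}&=\left(1,\tfrac13,6\right) ,\\
N_{e,\mu,\tau}&=(0,1,2)\ , & N_\nu&=(0,0,3)\ .
\end{aligned}
\ee
For real $\gamma_i$ we thus have the exact identity
\be
\label{eq:ward}
V\left(\theta;\,e^{i\gamma}x,\,e^{-i\gamma}\bar x\right)
=V\Big(\theta+\sum_i\gamma_iN_i;\,x,\,\bar x\Big) \ .
\ee

Symmetry alone cannot fix the size of $V$, so we now state our assumption.
Following Wilson, we write $V=\sum_{j\geq0}V_j$, where $V_j$ comes from the
octave of scales below $\mu_j=2^{-j}\mu_0$, and the cutoff satisfies
$\mu_0\leq M_P=2.44\times10^{18}\GeV$. Each $V_j$ is a continuous function of
the couplings at $\mu_j$. The splitting is taken to respect the symmetries, so
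that $V_j$ obeys~(\ref{eq:ward}) and is periodic in $\theta_E$ and
$\theta_R$. \emph{We assume that, as long as the matter couplings are weak,
$V_j$ is analytic in them and no larger than dimensional analysis allows,}
\be
\label{eq:natural}
|V_j|\leq C\mu_j^4 \ .
\ee
More precisely, we require this for every real $\theta_R$ in the complex
domain
\be
\label{eq:domain}
|x_i|,\,|\bar x_i|\leq r\ ,\qquad |{\rm Im}\,\theta_E|\leq260\ ,\qquad
|{\rm Im}\,\theta_G|\leq w_j\equiv
2\pi\left(\frac1{\alpha_s(\mu_j)}-5\right) .
\ee
Any $x_i$ whose physical value exceeds $r$ is kept at that value. For
$\mu_j<v$ we also keep $\theta_G$ real and the quark masses physical, so no
analyticity in these parameters is assumed where QCD is strong. The constants
$C$ and $r$ are expected to be of order one. We keep both explicit, with
$1/3\leq r\leq1$.

The reason for choosing this domain is the following. On any fixed
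background, the regulated fermion integral is an entire function of $x$ and
$\bar x$. Moreover, $\alpha_{\rm em}^{-1}\geq100$ up to $M_P$, so
by~(\ref{eq:bog}) the weight $e^{-S_{\rm gauge}+i\theta\cdot n}$ has modulus
at most $e^{-10\pi|n_G|-54|n_E|}$ throughout~(\ref{eq:domain}). The
assumption is that the sum over geometries preserves this regularity. It
would fail if gravity broke the chiral symmetry of a fermion spontaneously at
a scale far above its mass, but one would then not expect that fermion to be
light. We cannot derive~(\ref{eq:natural}) without a theory of quantum
gravity. Note, however, that it contains no small factor. At $x_i\sim r$ it
permits a $\theta_R$-dependence of order $\mu^4$ from every scale $\mu$, up to
and including $M_P$.

Let us now derive the bound. Fix $j$ and consider the Fourier coefficients
\be
V_j^{(\ell)}(\theta_G,\theta_E;x,\bar x)
=\int_0^{2\pi}\frac{d\theta_R}{2\pi}\,e^{-i\ell\theta_R}\,V_j\ ,
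\qquad\ell\in\mathbb Z\ .
\ee
They are analytic and bounded by $C\mu_j^4$ in~(\ref{eq:domain}). Take the
physical $x_i$ and real angles, and choose any numbers $t_i\geq0$ such that
\be
\label{eq:t}
e^{t_i}\leq\max\Big(1,\frac r{x_i}\Big)\ ,\qquad
\tau_G\leq w_j\ ,\qquad\tau_E\leq260\ ,
\ee
where
\be
(\tau_G,\tau_E,\tau_R)=\sum_it_iN_i \ .
\ee
Below $v$ we have $\tau_G=0$ automatically, and the condition on it is
dropped. Setting $\gamma_i=zt_i$ in~(\ref{eq:ward}), we find for real $z$
\be
\label{eq:cont}
V_j^{(\ell)}\left(\theta_G-z\tau_G,\,\theta_E-z\tau_E;\,
e^{izt}x,\,e^{-izt}\bar x\right)
=e^{i\ell z\tau_R}\,V_j^{(\ell)}(\theta_G,\theta_E;x,\bar x)\ .
\ee
By~(\ref{eq:t}), the arguments on the left stay in~(\ref{eq:domain}) for
$|{\rm Im}\,z|\leq1$. Both sides are analytic in this strip, so they agree
everywhere in it. At $z=-i\,{\rm sgn}\,\ell$ the factor on the right is
$e^{|\ell|\tau_R}$, while the left side is still at most $C\mu_j^4$ in
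modulus. Therefore, at the physical couplings,
\be
\label{eq:harm}
\big|V_j^{(\ell)}\big|\leq C\mu_j^4\,e^{-|\ell|\tau_R}\ .
\ee
All gauge bundles are included here. A flux can cancel some of the zero modes
in~(\ref{eq:index}), but it costs gauge action. The last two conditions
in~(\ref{eq:t}) ensure that this exchange never pays.

Summing over $\ell\neq0$, we obtain
\be
\label{eq:shell}
\big|V_j-V_j^{(0)}\big|\leq4C\mu_j^4\,e^{-\tau_R}\ .
\ee
For $e^{-\tau_R}\leq1/2$ this follows from the geometric series, and
otherwise from the trivial bound $2C\mu_j^4$. Next, $V_j^{(0)}$ is periodic in
$\theta_E$. Shifting the contour of its $k$-th Fourier coefficient to
${\rm Im}\,\theta_E=-260\,{\rm sgn}\,k$ bounds that coefficient by
$C\mu_j^4e^{-260|k|}$. If $\overline V(\theta_G)$ denotes the average of $V$
over $\theta_E$ and $\theta_R$, we conclude that
\be
\label{eq:sum}
\big|V-\overline V\big|\leq
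4C\sum_j\mu_j^4\left(e^{-\tau_R(j)}+e^{-260}\right) ,
\ee
where the $t_i$ may be chosen separately for each octave.

It remains to insert the measured parameters. We use $m_e=0.511$~MeV and
$m_\nu\leq0.1\eV$~\cite{Planck}. For $v\leq\mu\leq M_P$, the eight Yukawa
couplings are all well below $1/3$, and the Standard Model
running~\cite{HZ,Buttazzo} gives
\be
\label{eq:input}
y_uy_dy_sy_cy_b\leq10^{-17}\ ,\qquad
y_ey_\mu y_\tau\leq3\times10^{-11}\ ,\qquad\alpha_s^{-1}\geq9\ .
\ee
For $\mu\geq\mu_*\equiv10^{10}\GeV$ it also gives
\be
\label{eq:input2}
\alpha_s^{-1}\geq28+\frac3\pi\ln\frac\mu{\mu_*}\ .
\ee
What follows applies to any axion model that preserves these inequalities and
$\alpha_{\rm em}^{-1}\geq100$.\footnote{At $\mu=v$ the two products
in~(\ref{eq:input}) are about $1.6\times10^{-18}$ and $1.7\times10^{-11}$. The
first decreases with $\mu$ and the second changes little.} We divide the
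octaves into three ranges.

For $\mu_j<v$, we take $t_e$ and $t_\nu$ as large as the first condition
in~(\ref{eq:t}) allows. Then $\tau_E=t_e<13$ and $\tau_R=2t_e+3t_\nu$, so
\be
\label{eq:low}
\sum_{\mu_j<v}\mu_j^4e^{-\tau_R}\leq
\frac{m_\nu^3}{r^4}\sum_j r\mu_j\,
\min\Big(1,\frac{m_e^2}{r^2\mu_j^2}\Big)
\leq\frac{3\,m_em_\nu^3}{r^4}<\frac{1.6\times10^{-33}}{r^4}\GeV^4\ .
\ee
For the second step, extend the sum to all integers $j$, and let $sm_e$ be
the largest $r\mu_j$ not exceeding $m_e$, so that $1/2<s\leq1$. The two
geometric series add up to $(2s+1/s)m_e\leq3m_e$.

For $\mu_j\geq v$ the neutrinos are not needed. We have
$\tau_R=6\tau_G+2\tau_L$, where $\tau_G$ and $\tau_L$ are the sums of the
$t_i$ over the quarks and the charged leptons. By~(\ref{eq:input}), the first
condition in~(\ref{eq:t}) lets us choose $e^{-\tau_L}=3\times10^{-11}/r^3$,
together with any $\tau_G$ up to $\ln(10^{17}r^5)$. The latter number lies
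between $33$ and $40$. Since $\tau_E\leq\frac43\tau_G+\tau_L<80$, only
$\tau_G\leq w_j$ remains to be imposed. Below $\mu_*$ we have $w_j\geq8\pi$
and take $\tau_G=25$, which gives
\be
\label{eq:mid}
\sum_{v\leq\mu_j<\mu_*}\mu_j^4e^{-\tau_R}\leq
\frac{16}{15}\,\mu_*^4\,e^{-150}\,\frac{9\times10^{-22}}{r^6}
<\frac{7\times10^{-47}}{r^6}\GeV^4\ .
\ee
Above $\mu_*$ we have $w_j>144$ and take $\tau_G=\ln(10^{17}r^5)$, which gives
\be
\label{eq:high}
\sum_{\mu_j\geq\mu_*}\mu_j^4e^{-\tau_R}\leq
\frac{16}{15}\,M_P^4\,\frac{10^{-102}}{r^{30}}\,\frac{9\times10^{-22}}{r^6}
<\frac{4\times10^{-50}}{r^{36}}\GeV^4\ .
\ee
For $r\geq1/3$ this is less than $8\times10^{-35}r^{-4}\GeV^4$. Finally,
$\sum_j\mu_j^4e^{-260}<5\times10^{-40}\GeV^4$. Adding the four contributions
in~(\ref{eq:sum}), we find that for all real values of the three angles
\be
\label{eq:main}
\big|V(\theta_G,\theta_E,\theta_R)-\overline V(\theta_G)\big|
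\leq\Delta\equiv C\left(\frac{10\eV}{r}\right)^4 .
\ee
The gravitational three-form may well remain massless. However, once the
known fermions are included, the scale $\Lambda$ of its effective lagrangian
is no longer a free parameter: it is at most of order $10\eV$.

The dominant term, $m_em_\nu^3$, is optimal under our assumption. In the
octave with $m_e<r\mu_j\leq2m_e$, the function
\be
V_j=\frac{C\mu_j^4}{2r^5}\left(x_e^2x_\nu^3\,e^{i(\theta_R-6\theta_G)}
+\bar x_e^2\bar x_\nu^3\,e^{-i(\theta_R-6\theta_G)}\right)
\ee
satisfies~(\ref{eq:ward}) and~(\ref{eq:natural}), and its amplitude is at
least $Cm_em_\nu^3/2r^4$. It has the quantum numbers of a K3 whose color flux
cancels the quark zero modes.

One may also worry that sectors with $n_R=n_E=0$ feed CP-violating phases of
the torsion couplings into $\overline V$ itself. At short distances the same
argument excludes this. Taking $\gamma_d=2\pi$ in~(\ref{eq:ward}) shows that
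$\overline V_j$ is $2\pi$-periodic in $\theta_G$. A contour shift bounds its
$k$-th harmonic by $C\mu_j^4e^{-|k|w_j}$ for all $|x_i|,|\bar x_i|\leq r$, and
an imaginary rotation of the quarks supplies a further factor
$e^{-|k|\tau_G}$. By~(\ref{eq:input2}), the nonconstant part of
$\sum_{\mu_j\geq\mu_*}\overline V_j$ is then at most
\be
4C\,\frac{10^{-17}}{r^5}\,e^{-144}\sum_{\mu_j\geq\mu_*}\frac{\mu_*^6}{\mu_j^2}
<\frac{2\times10^{-39}\,C}{r^5}\GeV^4\ll\Delta\ ,
\ee
whatever its phases.

We can now return to the axion. A second axion, even one with genuine
anomalous couplings, could do no more than minimize $V$ over $\theta_R$ or
$\theta_E$ at fixed $\theta_G$. By~(\ref{eq:main}), this changes the potential
by at most $2\Delta$. The function $\overline V$ is the potential that remains
when the gravitational problem is absent, and as in~\cite{Karananas} we
identify it with that of QCD.\footnote{We thus leave aside the shift of its
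minimum by the CKM phase or by other CP-odd operators. That shift is
unrelated to $\theta_R$, and a second axion would not remove it.} At leading
order in the chiral expansion~\cite{DVV,GHVV},
\be
\overline V(\theta_G)-\overline V(0)
=m_\pi^2f_\pi^2\left(1-\sqrt{1-\frac{4m_um_d}{(m_u+m_d)^2}
\sin^2\frac{\theta_G}2}\,\right)
\geq2\chi\sin^2\frac{\theta_G}2\ ,
\ee
where $\chi=m_\pi^2f_\pi^2\,m_um_d/(m_u+m_d)^2\simeq(75.5~{\rm MeV})^4$.

Suppose only that $\alpha_G\neq0$. Let $a$ range over an interval in which
$\theta_G$ covers $[-\pi,\pi]$ modulo $2\pi$, and let $\theta_*$ be the value
of $\theta_G$ at the lowest point of $V$. The energy there is no higher than
at $\theta_G=0$, so~(\ref{eq:main}) implies
$\overline V(\theta_*)-\overline V(0)\leq2\Delta$. Using
$|\theta_*|\leq\pi|\sin(\theta_*/2)|$, we arrive at
\be
\label{eq:theta}
|\theta_*|\leq\pi\sqrt{\frac\Delta\chi}
<6\times10^{-14}\,\frac{\sqrt C}{r^2}\ .
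\ee
This is independent of $f$, of $\alpha_R/\alpha_G$ and of the bare angles. It
is below the experimental limit even if $C/r^4$ is as large as $10^6$.

The result is stable against a failure of analyticity in the infrared. If
gravity produces a neutrino condensate~\cite{DFF,DF}, so that
below some scale $\Lambda_c$ only~(\ref{eq:natural}) at the physical couplings
is available, then $\Delta$ increases by at most
$2C\sum_{\mu_j\leq\Lambda_c}\mu_j^4<3C\Lambda_c^4$. This is negligible for
$\Lambda_c\lesssim1\eV$. On the other hand, like~\cite{Karananas}, we have not
addressed operators that break the Peccei--Quinn or flavor symmetries
explicitly. Within this setting, and given~(\ref{eq:natural}), the axion
solution persists in torsionful theories with no additional pseudoscalar and
no condition on the ratio of anomaly coefficients.

\vspace{1cm}
\begin{center}
\textbf{References}
\end{center}
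\renewcommand{\refname}{}
\vspace{-1.5cm}

{\small
\begin{thebibliography}{99}

\bibitem{PQ} R.~D.~Peccei and H.~R.~Quinn, ``CP conservation in the presence
of pseudoparticles,'' Phys.\ Rev.\ Lett.\ {\bf 38} (1977) 1440.

\bibitem{nEDM} C.~Abel {\it et al.}, ``Measurement of the permanent electric
dipole moment of the neutron,'' Phys.\ Rev.\ Lett.\ {\bf 124} (2020) 081803.

\bibitem{Dvali} G.~Dvali, ``Three-form gauging of axion symmetries and
gravity,'' arXiv:hep-th/0507215.

\bibitem{Karananas} G.~K.~Karananas, ``On the strong-CP problem and its axion
solution in torsionful theories,'' arXiv:1805.08781.

\bibitem{KSZ} G.~K.~Karananas, M.~Shaposhnikov and S.~Zell, ``On the
gravitational origin of the QCD axion,'' arXiv:2506.11836.

\bibitem{DFF} G.~Dvali, S.~Folkerts and A.~Franca, ``On how neutrino protects
the axion,'' arXiv:1312.7273.

\bibitem{HH} A.~Hebecker and P.~Henkenjohann, ``Gauge and gravitational
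instantons: From 3-forms and fermions to Weak Gravity and flat axion
potentials,'' arXiv:1906.07728.

\bibitem{tHooft} G.~'t~Hooft, ``Computation of the quantum effects due to a
four-dimensional pseudoparticle,'' Phys.\ Rev.\ D {\bf 14} (1976) 3432.

\bibitem{HKR} R.~Holman, T.~W.~Kephart and S.-J.~Rey, ``Semiclassical gravity
and invisible axions,'' Phys.\ Rev.\ Lett.\ {\bf 71} (1993) 320.

\bibitem{CK} Z.~Chen and A.~Kobakhidze, ``Coloured gravitational instantons,
the strong CP problem and the companion axion solution,'' arXiv:2108.05549.

\bibitem{CU} P.~G.~Catinari and A.~Urbano, ``Gravitational instantons and the
quality problem of the QCD axion: Facts, speculations, and statements in
between,'' arXiv:2410.12741.

\bibitem{Seiberg} N.~Seiberg, ``Naturalness versus supersymmetric
non-renormalization theorems,'' Phys.\ Lett.\ B {\bf 318} (1993) 469.

\bibitem{LM} H.~B.~Lawson and M.-L.~Michelsohn, {\it Spin Geometry},
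Princeton University Press (1989).

\bibitem{EGH} T.~Eguchi, P.~B.~Gilkey and A.~J.~Hanson, ``Gravitation, gauge
theories and differential geometry,'' Phys.\ Rept.\ {\bf 66} (1980) 213.

\bibitem{AJ} A.~A.~Anselm and A.~A.~Johansen, ``Can the electroweak
$\theta$-term be observable?,'' Nucl.\ Phys.\ B {\bf 412} (1994) 553.

\bibitem{Fujikawa} K.~Fujikawa, ``Path-integral measure for gauge-invariant
fermion theories,'' Phys.\ Rev.\ Lett.\ {\bf 42} (1979) 1195.

\bibitem{Planck} Planck Collaboration, ``Planck 2018 results. VI.
Cosmological parameters,'' arXiv:1807.06209.

\bibitem{HZ} G.-y.~Huang and S.~Zhou, ``Precise values of running quark and
lepton masses in the Standard Model,'' arXiv:2009.04851.

\bibitem{Buttazzo} D.~Buttazzo {\it et al.}, ``Investigating the
near-criticality of the Higgs boson,'' arXiv:1307.3536.

\bibitem{DVV} P.~Di~Vecchia and G.~Veneziano, ``Chiral dynamics in the large
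$N$ limit,'' Nucl.\ Phys.\ B {\bf 171} (1980) 253.

\bibitem{GHVV} G.~Grilli di Cortona, E.~Hardy, J.~Pardo Vega and
G.~Villadoro, ``The QCD axion, precisely,'' arXiv:1511.02867.

\bibitem{DF} G.~Dvali and L.~Funcke, ``Small neutrino masses from
gravitational $\theta$-term,'' arXiv:1602.03191.

\end{thebibliography}
}

\end{document}
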